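# Feedback Reliability Function of the Compound Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the reliability function of a compound finite-state channel with noiseless output feedback and fixed-length block codes, at low rates as well as high. If every channel in the family forgets its initial state, as memoryless channels do, the optimal exponent at blocklength $n$ converges at all but countably many rates. If in addition every output has positive probability, it converges at every positive rate, and universal codes with polynomial-time encoders and decoders approach the limit. If both conditions hold uniformly, the convergence is polynomially fast, which makes the reliability function computable. The proofs convert a feedback code into one of a different blocklength, longer or shorter, with nearly the same rate and exponent. For positive memoryless families we also give single-letter bounds in terms of geometric means of the channels. For a finite family, they show that feedback attains the exponent of the worst member near capacity and can fail to do so at lower rates.

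## I. Introduction

A compound channel is a family $\Theta$ of channels with common alphabets. One member governs the whole transmission, neither terminal is told which, and the code must work for all of them. Without feedback, the capacity was found in [1], [2] for memoryless families and in [3] for finite-state channels (FSCs). Shrader and Permuter [4], building on [5], proved that the capacity with feedback is

$$\lim_{n\to\infty}\ \max_{Q_{X^n\|Y^{n-1}}}\ \inf_{s_0,\theta}\ \frac1n I(X^n\to Y^n\mid s_0,\theta),$$

and that for memoryless families it equals the infimum of the individual capacities. They left two problems open: to find the reliability function, and to find codes that avoid storing exponentially many code-trees and merging maximum-likelihood decoders.

The first problem has a long history even for one known discrete memoryless channel (DMC). At high rates the random coding bound [6] meets the sphere-packing bound, which remains valid with feedback [7], [8]. At low rates feedback improves the exponent [9], [10]. The closest earlier work is the recent preprint of Zong [11], which determines the feedback reliability function of every known DMC at every positive rate. It uses a deterministic game that tracks large groups of messages and a bounded number of individual competitors. For unknown channels, feedback exponents have been studied for variable-length codes [12], [13]. With a fixed length, training does not reduce the problem to a known channel: a training phase of length $o(n)$ fails with probability $e^{-o(n)}$, and one of linear length loses rate.

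In this paper we treat both problems for families of FSCs that forget their initial state. The main step, in Section III, shows that the performance of optimal feedback codes is nearly independent of the blocklength. It handles all channels of the family simultaneously, with bounds polynomial in the parameters. Like [11], it separates groups of messages from a few individuals, but it compares two codes directly. Section IV deduces the main theorem, handling memory by a standard blocking argument. Section V gives polynomial-time codes. Section VI asks whether feedback attains the exponent of the worst memoryless channel in the family, as it does the capacity.

Logarithms are natural and $y^n=(y_1,\dots,y_n)$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the maximum norm.

## II. Problem statement and main result

The alphabets $\mathcal X,\mathcal Y$ and the state space $\mathcal S$ are finite, with $|\mathcal Y|\ge2$. Channel $\theta$ has kernel $P(y,s'|x,s,\theta)$, and

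$$P(y^n\|x^n,s_0,\theta)=\sum_{s_1,\dots,s_n}\prod_{t=1}^nP(y_t,s_t|x_t,s_{t-1},\theta).$$

An $(n,M)$ code consists of inputs $x_t(w,y^{t-1})$ for $w\in\{1,\dots,M\}$ and a decoder $\hat w(y^n)$. Let $P_e(s_0,\theta)$ be its average error probability, and define

$$P_n(M)=\min_{(n,M)\text{ codes}}\ \sup_{s_0,\theta}P_e(s_0,\theta),\qquad E_n(R)=-\frac1n\ln P_n(\lceil e^{nR}\rceil).$$

**Definition 1.** A channel $\theta$ is *forgetful* with constant $\Lambda$ if

$$P(y^n\|x^n,s,\theta)\le e^{\Lambda}P(y^n\|x^n,\tilde s,\theta)\quad\text{for all }n,x^n,y^n,s,\tilde s.$$

It is *regular* with constant $\Lambda$ if also $\sum_{s'}P(y,s'|x,s,\theta)\ge e^{-\Lambda}$ for all $x,y,s$.

Every DMC is forgetful. Regular channels include FSCs with positive kernels, such as Gilbert-Elliot channels with parameters in $(0,1)$, and finite intersymbol-interference channels with positive output probabilities.

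**Theorem 1.** Let $\Theta$ be a family of FSCs, finite or infinite.

1. If every member is forgetful, then for $0<R<R'$,
$$\liminf_n E_n(R)\ge\limsup_n E_n(R').$$
Hence $E(R)=\lim_nE_n(R)$ exists in $[0,\infty]$ for all but countably many $R$.
2. If every member is regular, then $E(R)$ exists for every $R>0$.
3. If all members are regular with the same constant $\Lambda$, then for every $R>0$ and every $n$,
$$|E(R)-E_n(R)|\le c\,n^{-\alpha}.\tag{1}$$
Here $\alpha>0$ depends only on $|\mathcal X|,|\mathcal Y|,|\mathcal S|$, and $c$ can be computed from these sizes, $\Lambda$ and $R$.

Parts 1 and 2 require no uniformity, so they cover families that mix arbitrarily slowly. Part 3 is a multi-letter characterization with a two-sided guarantee: one finite optimization, at a blocklength polynomial in $1/\epsilon$, gives $E(R)$ within $\epsilon$. In particular, $E(R)$ is computable at rational $R$ when $\Theta$ is a finite set or a polytope with rational data. Jumps do occur when the channel has zeros [11], and part 1 makes no claim at a jump.

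## III. Changing the blocklength of a code

In this section $\mathcal X,\mathcal Y$ are any finite alphabets with $|\mathcal Y|\ge2$, and $V_1,\dots,V_d$ are nonnegative tables, not necessarily stochastic. The *error weight* of an $(n,M)$ code at $y^n$ is

$$S(y^n)=\sum_{w\ne\hat w(y^n)}\ \max_{\theta\le d}\ \prod_{t=1}^nV_\theta\big(y_t\,|\,x_t(w,y^{t-1})\big).$$

Let $Z_n(M)$ be the minimum of $\sum_{y^n}S(y^n)$ over all $(n,M)$ codes.

**Theorem 2.** Let $B\ge200$ be an integer such that $d\le B$, $\ln|\mathcal Y|\le B$, and $|\ln V_\theta(y|x)|\le\sqrt B$ for every nonzero entry. Let $n,N\ge B^{50}$ be multiples of $B^8$, and suppose that

$$R:=\frac{\ln M}{N}\le B,\qquad R':=\frac{\ln M'}{n}\ge R+\frac4B.$$

Then

$$Z_N(M)^{1/N}\le e^{5/B}\,Z_n(M')^{1/n}\tag{2}$$

in each of the following cases:

- (a) all entries are positive;
- (b) $\ln|\mathcal X|\le B$, and $N$ is sufficiently large in terms of $n$ and $B$.

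In case (a), $N$ may be much larger or much smaller than $n$. Theorem 2 therefore supplies both achievability and a converse. We prove (a) here and (b) in Appendix B.

### A. Changing the depth of a tree

Consider the tree whose nodes are the words over $\mathcal Y$ of length at most $b$. Each edge $(u,y)$ carries a label $f(u,y)\in[-1,1]^D$. For a node $v$, let $f(v)$ be the sum of the labels on the path to $v$.

**Lemma 3.** Let $A\ge\max(1,\ln|\mathcal Y|)$, $0<\eta\le1$, and $\min(b,b')\ge10^6A^4\eta^{-4}\ln(2D+2)$. Let $\mu$ be a distribution on the leaves. There are inner nodes $u_t=u_t(y^{t-1})$, $t\le b'$, and leaves $\lambda(y^{b'})$ such that

$$\Big|\frac1{b'}\sum_{t=1}^{b'}f(u_t,y_t)-\frac1bf(\lambda(y^{b'}))\Big|_\infty\le\eta\quad\text{for all }y^{b'},\tag{3}$$

$$\sum_{y^{b'}}\mu(\lambda(y^{b'}))^{b'/b}\le e^{\eta b'}.\tag{4}$$

If $b'$ is sufficiently large in terms of $b,A,\eta,D$, we can also ensure the *visiting property*: every edge on the path to $u_t$ has occurred as $(u_s,y_s)$ for some $s<t$, and every edge on the path to $\lambda$ has occurred for some $s\le b'$.

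The proof is in Appendix A.

### B. Construction of the new code

Fix a code attaining $Z=Z_n(M')$ and call it the *model*. Let $\mu=S/Z$, a distribution on $\mathcal Y^n$. Put

$$k=B^8,\quad b=n/k,\quad b'=N/k,\quad\eta=B^{-7},\quad G=5B^5,\quad\zeta=B/k^2.$$

Let $\phi(x,y)=(\ln V_\theta(y|x))_{\theta\le d}$, so that $|\phi|\le B$. The *position* of a model message is $1/n$ times the sum of $\phi$ over its steps so far. For a message of the new code the factor is $1/N$. An undecoded model message with final position $p$ contributes $e^{ng(p)}$ to $S$, where $g(p)=\max_\theta p_\theta$.

Tile $\mathbb R^d$ by cubes of side $2\zeta/\sqrt d$, identified with their centers. Let $\mathcal C$ be the set of cubes meeting the ball of radius $B$, which contains all positions. Every point is within $\zeta$ of its center, the centers in $\mathcal C$ have norm at most $2B$, and $|\mathcal C|\le k^{3d}$.

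The new code runs in $k$ stages of $b'$ steps. It maintains a simulated output sequence for the model, which grows by $b$ symbols per stage. A new message is either *free* or *tied* to a model message, its *partner*. Each new message $i$ also has a *credit* $\omega_i$. Initially all messages are free with credit zero. Every choice below is a fixed function of past outputs, so both terminals can follow it. A stage consists of four steps.

*1) Anchors.* Let $\nu(c)$ be $1/n$ times the logarithm of the number of model messages now in cube $c$. For $a\in\mathcal C$ define

$$F(a)=\max_{c\in\mathcal C}\Big[\nu(c)-\frac{B^3}2|a-c|^2\Big].$$

Let $c(a)$ be a maximizer, let $J_a$ be the set of model messages in $c(a)$, and put $\gamma_a=B^3(a-c(a))$. Then $|\gamma_a|\le4B^4$. Steering by $\gamma_a$ is a form of the extremal shift of Krasovskii and Subbotin [14].

*2) Labels.* Consider the depth-$b$ tree of continuations of the simulated sequence. Write $x_j(u)$ for the input of model message $j$ at node $u$. Give $j\in J_a$ the weight $\exp(\gamma_a\cdot\sum\phi)$ at $u$, where the sum runs over its steps from the root of this tree to $u$. Let $T_a(u)$ be the total weight of $J_a$, and let $Q_a(x|u)$ be the fraction of that weight with $x_j(u)=x$. Then

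$$T_a(uy)=T_a(u)e^{h_a(u,y)},\qquad h_a(u,y)=\ln\sum_xQ_a(x|u)e^{\gamma_a\cdot\phi(x,y)},\tag{5}$$

and $|h_a|\le G$.

Label the edge $(u,y)$ by $h_a(u,y)/G$ for all $a\in\mathcal C$, together with $\phi(x_j(u),y)/B$ for all current partners $j$. We will see that there are at most $2B^2$ partners, so $\ln(2D+2)\le B^2$. Apply Lemma 3 with $A=B$, using the conditional law under $\mu$ of the next $b$ symbols.

*3) Transmission.* At step $t$, a message tied to $j$ sends $x_j(u_t)$ and keeps its credit. A free message $i$ that began the stage in cube $a$ sends a letter $x_i$, and its credit increases by

$$\frac1N\big[\gamma_a\cdot\phi(x_i,y_t)-h_a(u_t,y_t)\big].\tag{6}$$

The letters are chosen so that

$$\Phi=\sum_{i=1}^M\ln\big(1+e^{N(\omega_i-R)}\big)$$

grows by at most $\ln|\mathcal Y|$, whichever output occurs. To see that this is possible, draw the $x_i$ independently from the laws $Q_a(\cdot|u_t)$. By (5), for each fixed output the new value of $e^\Phi$ has expectation equal to the old value. So for some choice of letters, the sum of the new values over all outputs is at most $|\mathcal Y|e^\Phi$. Initially $\Phi\le1$, and therefore at all times

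$$\Phi\le2NB.\tag{7}$$

*4) Tying.* Append the leaf $\lambda$ to the simulated sequence and recompute the anchors. Tie each free message with $\omega_i>R+1/B$ to a member of $J_a$ that is not yet a partner, where $a$ is its current cube. Each message being tied, or tied earlier, contributes more than $N/B$ to $\Phi$. By (7) there are at most $2B^2$ such messages. We check below that partners are available.

After the last stage, the decoder outputs the message tied to the model's decision on the simulated sequence. If there is no such message, it outputs message 1.

### C. Analysis

We first show that $F(a)+\omega$ is almost nondecreasing for a free message. Let the message move by $\Delta$ during a stage, from cube $a$ to cube $a'$. Primes denote values at the end of the stage. Write $c=c(a)$ and $\gamma=\gamma_a$, and let $H$ be $1/n$ times the sum of $h_a$ along $\lambda$.

If $\Delta_j$ is the displacement of model message $j$, then (5) gives

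$$\sum_{j\in J_a}e^{n\gamma\cdot\Delta_j}=e^{n(\nu(c)+H)}.$$

The messages ending in some cube $c'$ carry at least a fraction $1/|\mathcal C|$ of this sum, and they satisfy $|c'-c-\Delta_j|\le2\zeta$. Hence

$$\nu'(c')+\gamma\cdot(c'-c)\ge\nu(c)+H-2\zeta|\gamma|-\frac{\ln|\mathcal C|}n.$$

Put $v=(a'-a)-(c'-c)$. We have $|a'-a-\Delta|\le2\zeta$ and $|v|\le2B/k+4\zeta\le3B/k$. Using $c'$ in the definition of $F'(a')$,

$$\begin{aligned}F'(a')&\ge\nu'(c')-\frac{B^3}2|a-c|^2-\gamma\cdot v-\frac{B^3}2|v|^2\\&\ge F(a)+H-\gamma\cdot\Delta-\frac{21B^5}{k^2}-\frac{\ln|\mathcal C|}n.\end{aligned}\tag{8}$$

On the other hand, (3) and (6) give $\omega'-\omega\ge\gamma\cdot\Delta-H-G\eta/k$. Adding the two inequalities,

$$F'(a')+\omega'\ge F(a)+\omega-\frac6{kB^2}.\tag{9}$$

Initially $F(a)+\omega=R'$, and a credit changes by at most $2G/k\le1/B$ per stage. So at the end of each stage, before tying, every free message satisfies

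$$F(a)+\omega\ge R'-1/B,\qquad\omega\le R+2/B.\tag{10}$$

Since $F(a)\le\nu(c(a))\le R'$, it follows that

$$\nu(c(a))\ge R'-\omega-\frac1B\ge\frac1B,\qquad|a-c(a)|^2\le\frac{2(\omega+1/B)}{B^3}\le\frac4{B^2}.\tag{11}$$

Thus $|J_a|\ge e^{n/B}>2B^2+1$, and partners are always available.

Now fix an output $y^N$. Let $\bar y\in\mathcal Y^n$ be the simulated sequence, and put $\sigma=\frac1n\ln S(\bar y)$.

*Tied messages.* A message is within $2/B+2\zeta$ of its partner when it is tied. By (3), the difference later changes by at most $B\eta$ in maximum norm. If the message is not decoded, then its partner is not decoded by the model. It therefore contributes at most $e^{N(\sigma+3/B)}$ to the new error weight.

*Free messages.* Let a free message end at position $q$ in cube $a$. At least half of $J_a$ is not decoded by the model, and every member of $J_a$ is within $2/B+2\zeta$ of $q$. By (11),

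$$\sigma\ge\nu(c(a))+g(q)-3/B\ge g(q)+R-\omega.$$

The message therefore contributes at most $e^{N\sigma}z$, where $z=e^{N(\omega-R)}\le e^{N/B}$. Since $z\le(1+z)\ln(1+z)$, inequality (7) shows that all free messages together contribute at most $4NBe^{N(\sigma+1/B)}$.

The new error weight at $y^N$ is consequently at most

$$e^{N(\sigma+4/B)}=e^{4N/B}Z^{N/n}\mu(\bar y)^{N/n}.$$

Factor $\mu(\bar y)$ into its $k$ conditional probabilities and sum over $y^N$, applying (4) from the last stage to the first. The sum of $\mu(\bar y)^{N/n}$ is at most $e^{\eta N}$. This proves (2) in case (a). ∎

## IV. Existence of $E(R)$ and the rate of convergence

Fix a state $s^*$ and an integer $m$. Regard a code-tree of depth $m$ as one input letter and $y^m$ as one output letter, with table

$$V_\theta=P(y^m\|x^m,s^*,\theta).$$

Codes of length $jm$ are exactly the codes of length $j$ over these alphabets. The following lemma is proved in Appendix C.

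**Lemma 4.**

- (a) For any $\Theta$ and $\epsilon>0$ there is a finite $\Theta_0\subseteq\Theta$ such that the kernel of each $\theta\in\Theta$ is entrywise at most $e^\epsilon$ times the kernel of some member of $\Theta_0$. In particular, for all $n$ and $R$,
$$E_n(R;\Theta_0)-\epsilon\le E_n(R;\Theta)\le E_n(R;\Theta_0).$$
- (b) If all members are regular with constant $\Lambda$, there is $\Theta_0\subseteq\Theta$ with
$$|\Theta_0|\le\big((\Lambda+2|\mathcal S|)m^2+2\big)^{|\mathcal X||\mathcal Y||\mathcal S|^2}$$
such that each $\theta\in\Theta$ satisfies $V_\theta\le2eV_{\theta'}$ for some $\theta'\in\Theta_0$.

*Proof of Theorem 1.* Suppose first that $\Theta$ is finite and forgetful with constant $\Lambda$, and put $\Theta_0=\Theta$. Alternatively, suppose that $\Theta$ is uniformly regular, and take $\Theta_0$ from Lemma 4(b).

Conditioning on the state at each block boundary shows that $P(y^{jm}\|x^{jm},s_0,\theta)$ is within a factor $e^{\pm j\Lambda}$ of the product of the $j$ entries of $V_\theta$. Hence, with $Z_j$ defined from the tables of $\Theta_0$,

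$$\frac{e^{-j\Lambda}}{|\Theta_0|}\cdot\frac{Z_j(M)}M\le P_{jm}(M)\le e^{j(\Lambda+2)}\,\frac{Z_j(M)}M.\tag{12}$$

Choose $B\ge m(R+1)$ so that Theorem 2 applies to these tables. In the uniformly regular case, case (a) applies and $B$ can be taken polynomial in $m$.

Let $n,N\ge mB^{50}$ be multiples of $mB^8$, and suppose that

$$\frac{\ln M}N\le R+1,\qquad\frac{\ln M'}n\ge\frac{\ln M}N+\frac1m.$$

Passing to a random subcode shows that $Z_j(M)/M$ is nondecreasing in $M$. We may therefore reduce $M'$ to the least number allowed by Theorem 2. Then (2) and (12) give

$$P_N(M)^{1/N}\le e^{(2\Lambda+3)/m}P_n(M')^{1/n}.\tag{13}$$

If the tables have zeros, (13) requires $N$ sufficiently large in terms of $n$ and $B$. We will also use $P_{n+1}(M)\le P_n(M)$, which holds because the decoder may ignore an output.

*Part 1.* By Lemma 4(a) we may assume that $\Theta$ is finite. Take $m>3/(R'-R)$, $M=\lceil e^{NR}\rceil$ and $M'=\lceil e^{nR'}\rceil$. Round $n$ up and $N$ down to multiples of $mB^8$, and apply (13). Letting $N$, then $n$, then $m$ tend to infinity proves the inequality. The open intervals between $\liminf E_n(R)$ and $\limsup E_n(R)$ are thus disjoint for distinct $R$, so only countably many are nonempty.

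*Part 3.* A code of length $n+1$ can be truncated by decoding as though its last output were a fixed symbol. By regularity,

$$P_n(M)\le e^{\Lambda}P_{n+1}(M).\tag{14}$$

At any one output sequence at least half of the messages are in error, so $0\le E_n(R)\le\Lambda+1$.

Take $m\ge2(R+1)/R$ and any $n,N\ge m^2B^{50}$. Put $M=\lceil e^{NR}\rceil$ and $M'=\lceil e^{nR}\rceil$. Round $n$ up to a multiple $n^+$ of $mB^8$, so that $n^+\le n(1+1/m)$. Let $N^+$ be the least multiple of $mB^8$ that is at least

$$\frac{NR+1}{R-(R+1)/m}.$$

Then $N\le N^+=N(1+O(1/m))$, and (13) applies to $n^+$ and $N^+$. Together with (14), it gives

$$E_N(R)\ge E_n(R)-O(1/m),$$

with an explicit constant depending on $\Lambda$ and $R$. The same inequality holds with $n$ and $N$ exchanged. Since $m^2B^{50}$ is polynomial in $m$, the sequence $E_n(R)$ is Cauchy and (1) follows.

*Part 2.* A finite family of regular channels is uniformly regular. Combine part 3 with Lemma 4(a). ∎

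## V. Polynomial-time encoding and decoding

**Theorem 5.** Suppose that every member of $\Theta$ is regular, and fix $R>0$ and $\epsilon>0$. For all large $N$ there is an $(N,M)$ code with $M=\lceil e^{NR}\rceil$ and

$$\sup_{s_0,\theta}P_e(s_0,\theta)\le e^{-N(E(R)-\epsilon)}.$$

Given $N$ and $M$, its deterministic encoder and decoder run in time polynomial in $N$. The polynomial depends on $\Theta$, $R$ and $\epsilon$.

*Proof.* By Lemma 4(a), assume that $\Theta$ is finite. Use the code from the proof of Theorem 1, part 3, with $m$ and $n$ large and fixed. We must implement Section III-B.

The model has bounded size, so the cubes, nodes, laws and labels range over a finite set independent of $N$. Take $\phi$ rational, at an arbitrarily small cost in exponent. Round the laws $Q_a$ to rationals. Round the factors $e^{\gamma_a\cdot\phi-h_a}$ down to rationals with mean at most one under the rounded laws. The margin between (9) and (10) absorbs these changes. The node $u_t$ of Appendix A minimizes an explicit function over boundedly many nodes, and accuracy $N^{-3}$ suffices there.

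Group the free messages by the table that counts how often each quadruple (stage, node, input, output) has occurred for them. There are polynomially many groups. Members of a group have the same credit and use the same law $Q$.

In a group of size $J$, give letter $x$ to $J_x=\lfloor JQ(x)\rfloor$ members. Let the remaining $J^\circ<|\mathcal X|$ members draw independently from $Q^\circ(x)=(JQ(x)-J_x)/J^\circ$. Fix an output, and let $r_x$ be the factor multiplying $1+e^{N(\omega-R)}$ for a member that sends $x$. By the arithmetic-geometric mean inequality, the group multiplies the expectation of $e^\Phi$ by

$$\prod_xr_x^{J_x}\Big(\sum_xQ^\circ(x)r_x\Big)^{J^\circ}\le\Big(\sum_xQ(x)r_x\Big)^J\le1.$$

Only polynomially many letters remain random. Fix them one at a time, each time minimizing the conditional expectation of $\sum_ye^\Phi$. Group sizes have $O(N)$ bits, so the logarithm of this expectation can be evaluated to any inverse polynomial accuracy in polynomial time. Such errors, and similar errors in the threshold for tying, leave (7) and the subsequent estimates intact.

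Finally, order each group, as in enumerative coding [15], so that each new group is a concatenation of consecutive pieces of old groups. A message is then specified by its group and its rank, and both can be updated forward or backward by integer arithmetic. The encoder follows its own message forward. The decoder follows backward the message tied to the model's decision. ∎

## VI. Reliability function of the memoryless compound channel

Now let the family consist of DMCs with $W_\theta(y|x)\ge e^{-\Lambda}$. For a finitely supported distribution $\pi$ on $\Theta$, let

$$W_\pi(y|x)=\prod_\theta W_\theta(y|x)^{\pi(\theta)}.$$

Let $\mathcal G$ be the closure of the set of these tables. Their rows sum to at most one, and we do not normalize them. With $s=1/(1+\rho)$, define

$$E_0(\rho,V)=\max_Q\Big[-\ln\sum_y\Big(\sum_xQ(x)V(y|x)^s\Big)^{1+\rho}\Big],\qquad E_{sp}(R,V)=\sup_{\rho\ge0}\,[E_0(\rho,V)-\rho R].$$

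### A. Arbitrary family of memoryless channels

**Theorem 6.** For every $R>0$,

$$\max_{0\le\rho\le1}\ \min_{V\in\mathcal G}\,[E_0(\rho,V)-\rho R]\ \le\ E(R)\ \le\ \inf_{V\in\mathcal G}E_{sp}(R,V).\tag{15}$$

The upper bound uses the following extension of the feedback sphere-packing bound to unnormalized tables. It is proved in Appendix D.

**Lemma 7.** For $V\in\mathcal G$, every $(n,M)$ code with $M\ge e^{nR}$ satisfies

$$\frac1M\sum_{y^n}\sum_{w\ne\hat w(y^n)}\prod_tV\big(y_t|x_t(w,y^{t-1})\big)\ge e^{-n(E_{sp}(R,V)+o(1))}.$$

*Proof of Theorem 6.* By the arithmetic-geometric mean inequality, $\sum_\theta\pi(\theta)P_e(\theta)$ is at least the left side of Lemma 7 with $V=W_\pi$. This proves the upper bound for these tables. It extends to their closure because $E_0$ is 1-Lipschitz in $\ln V$.

For the lower bound, Lemma 4(a) lets us assume that $\Theta$ is finite. Fix $\rho\in[0,1]$ and $\beta>0$, and let $E^*=\min_{V\in\mathcal G}E_0(\rho,V)$. For a history $(x^t,y^t)$, define

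$$L=\Big(\sum_\theta\prod_{i\le t}W_\theta(y_i|x_i)^\beta\Big)^{1/\beta},\qquad\pi(\theta)\propto\prod_{i\le t}W_\theta(y_i|x_i)^\beta.$$

Then $L$ dominates every likelihood. By Hoeffding's lemma, one further step $(x,y)$ multiplies $L$ by at most $e^{\beta\Lambda^2/8}W_\pi(y|x)$.

Draw the code-trees independently. At each node, draw the input from a maximizer $Q_\pi$ for $E_0(\rho,W_\pi)$, where $\pi$ is computed from that message's own history. Decode to the largest $L$. For every $\theta$,

$$P_e(\theta)\le\frac1M\sum_{y^n}\sum_wL_w^s\Big(\sum_{w'\ne w}L_{w'}^s\Big)^\rho.$$

As in Gallager's argument, the right side has expectation at most $M^\rho\sum_{y^n}A(y^n)^{1+\rho}$, where $A(y^t)$ is the expectation of $L^s$ over one code-tree. Minkowski's inequality gives

$$\sum_yA(y^ty)^{1+\rho}\le e^{\beta\Lambda^2/8-E^*}A(y^t)^{1+\rho}.$$

Some code therefore has error probability at most $|\Theta|^{1/\beta}M^\rho e^{-n(E^*-\beta\Lambda^2/8)}$ for all $\theta$. Let $n\to\infty$ and then $\beta\to0$. ∎

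### B. Finite family of memoryless channels

**Theorem 8.** Let $\Theta$ be finite with $C=\min_\theta C_\theta>0$. There is $R_0<C$ such that

$$E(R)=\min_\theta E_{sp}(R,W_\theta)\qquad\text{for }R_0<R<C.$$

*Proof.* We first show that geometric means do not lower $E_0$ when $\rho$ is small. Given $\pi$, let $\theta$ have the largest weight. Let $t_x$ be the total weight of the channels whose row $x$ differs from that of $W_\theta$. Then

$$\sum_y|W_\pi(y|x)-W_\theta(y|x)|\le|\mathcal Y|\Lambda t_x.$$

Let $\kappa<1$ bound the Bhattacharyya coefficients of all pairs of distinct rows. If $t_x>0$, one of the differing channels has weight $p\ge t_x/|\Theta|$. Pair it with an equal weight of $\theta$ and apply the arithmetic-geometric mean inequality to get

$$\sum_y\big(W_\theta(y|x)-W_\pi(y|x)\big)\ge2(1-\kappa)t_x/|\Theta|.$$

The function $V\mapsto\sum_y(\sum_xQ(x)V(y|x)^s)^{1+\rho}$ is concave. Its partial derivative in $V(y|x)$ at $W_\theta$ is $Q(x)$ times a factor in $[e^{-\rho\Lambda},e^{\rho\Lambda}]$. By the last two displays, its value at $W_\pi$ is at most its value at $W_\theta$ once $\rho$ is small, uniformly in $Q$ and $\pi$. For such $\rho$,

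$$\min_{V\in\mathcal G}E_0(\rho,V)=\min_\theta E_0(\rho,W_\theta).$$

By Wilkie's theorem [16], a subset of $\mathbb R$ defined by a first-order formula in $+,\times,<,\exp$ with real constants is a finite union of points and intervals. The set of $\rho$ at which a given $\theta$ attains this minimum is of that kind. Hence one channel $\theta^*$ attains it throughout some interval $[0,\rho_1]$ with $0<\rho_1\le1$.

For a fixed $Q$, Gallager's function is concave and analytic in $\rho$, vanishes at zero, and has initial slope $I(Q;W_\theta)$ [6]. It is also bounded by $\Lambda$, so it cannot be linear with positive slope on an interval. Applying this to a channel of capacity $C$ gives

$$R_0:=E_0(\rho_1,W_{\theta^*})/\rho_1<C.$$

Concavity also shows that $E_0(\rho,W_{\theta^*})/\rho$ is nonincreasing. For $R>R_0$, the supremum defining $E_{sp}(R,W_{\theta^*})$ is therefore attained in $[0,\rho_1]$. The lower bound in (15) is then at least $E_{sp}(R,W_{\theta^*})$, and the upper bound is at most $\min_\theta E_{sp}(R,W_\theta)$. ∎

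At lower rates, not knowing the channel can reduce the exponent despite the feedback.

**Example 1.** Let $\theta\in\{0,1\}$. The input is $(i,x)$ with $i\in\{0,1\}$ and $x\in\{1,\dots,16\}$. At each use an independent bit $J$ equals $\theta$ with probability $4/5$. The output is $(J,x)$ if $i=J$, and $(J,\text{erasure})$ otherwise.

For $V=\sqrt{W_0W_1}$, the uniform input is optimal by symmetry and convexity, and

$$E_0(\rho,V)=\ln\tfrac52+\rho\ln2-\ln(1+16^{-\rho}).$$

This function is concave, with slope $R=\frac{21}{17}\ln2$ at $\rho=1$. At that rate $E_{sp}(R,V)=\ln\frac{80}{17}-R$.

For a known $\theta$, choose $i=\theta$ with probability $a$ and choose $x$ uniformly. At $\rho=1$ the Gallager sum is $\frac14a^2+\frac{13}{16}(1-a)^2$, whose minimum is $\frac{13}{68}$. Each channel alone therefore has exponent at least $\ln\frac{68}{13}-R$, which exceeds $E_{sp}(R,V)$ by more than $0.1$.

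To make the channels positive, mix both with the uniform output law with weight $\epsilon$. Their geometric mean is then at least $(1-\epsilon)V$, so its sphere-packing exponent rises by at most $-\ln(1-\epsilon)$. The individual lower bounds vary continuously with $\epsilon$. By Theorem 6, for small $\epsilon$ the compound exponent is strictly below the exponent of either member.

## VII. Conclusion

For uniformly regular families, optimal feedback codes of a single blocklength determine the reliability function to within a polynomially small error. Such a code can also be expanded into polynomial-time universal codes of all large lengths. This answers the first question of [4] for these families in multi-letter form, and the second in the sense of asymptotic complexity.

The constants are far too large for practical use, and we have no closed form at low rates. For channels with zeros we prove convergence without a rate. Channels that retain their initial state, and feedback of only a function of the output, remain open.

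## Appendix A: Proof of Lemma 3

The proof is a discrete version of the doubling of variables used for Hamilton-Jacobi equations [17]. Append to $f$ a constant coordinate equal to 1, and then append the negatives of all coordinates. Put

$$\ell=\ln(2D+2),\quad\delta=\frac\eta{20A},\quad\Gamma=\frac{3A}\delta,\quad r=\frac{b'}{1+2\delta},\quad b_0=\min(b,r),\quad\beta=\sqrt{b_0\ell}.$$

Let $\psi(z)=\frac\Gamma\beta\ln\sum_ie^{\beta z_i}$. It is $\Gamma$-Lipschitz in the maximum norm. On vectors whose coordinates come in opposite pairs, $\psi(z)\ge\Gamma|z|_\infty$. Also

$$\psi(z+e)\le\psi(z)+\nabla\psi(z)\cdot e+\tfrac12\Gamma\beta|e|_\infty^2.\tag{16}$$

Let $\mu'$ be the average of $\mu$ and the uniform distribution. For a node $v$, let $\mu'(v)$ be the mass of the leaves below it, so that $\frac1b\ln\mu'(v)\ge-2A$. Define

$$\Psi(z)=\min_v\Big[\frac1b\ln\mu'(v)+\psi\Big(z-\frac{f(v)}b\Big)\Big],\qquad z_t=\frac1r\sum_{s\le t}f(u_s,y_s).$$

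Let $v$ be a minimizer at $z_t$. If $v$ is a leaf, stop, put $\lambda=v$, and take all later $u_s$ to be the root. Otherwise put $u_{t+1}=v$.

In the second case, let $p=\nabla\psi(z_t-f(v)/b)$. Comparing $v$ with its child $vy$ and using (16) gives

$$\ln\frac{\mu'(vy)}{\mu'(v)}\ge p\cdot f(v,y)-\frac{\Gamma\beta}{2b}.\tag{17}$$

Thus $\sum_ye^{p\cdot f(v,y)}\le e^{\Gamma\beta/(2b)}$. Keeping $v$ as a candidate at the next step gives

$$r\Psi(z_{t+1})\le r\Psi(z_t)+p\cdot f(v,y_{t+1})+\frac{\Gamma\beta}{2r}.$$

Consequently

$$\sum_{y_{t+1}}e^{r\Psi(z_{t+1})}\le e^{\Gamma\beta/b_0}e^{r\Psi(z_t)}.$$

We have $\Psi(0)\le\Gamma\ell/\beta$ and $b'\le2r$. Fix $t\le b'$ and sum $e^{r\Psi}$ over the histories ending at time $t$ or at an earlier stop. The sum is at most

$$\exp\big(3r\Gamma\sqrt{\ell/b_0}\big)\le e^{r\eta/4}.\tag{18}$$

We will use only the weaker bound $e^{r\eta/2}$.

It follows that $\Psi(z_t)\le\eta/2$ on every history up to stopping. The minimizer therefore satisfies

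$$|z_t-f(v)/b|_\infty\le(\eta/2+2A)/\Gamma\le\delta.$$

The constant coordinate shows that $t/r$ is within $\delta$ of $1/b$ times the length of $v$. Since $b'/r=1+2\delta$, the procedure stops at a time $T$ with $(1-\delta)r\le T<b'$. At most $3\delta r$ steps remain. These steps, together with the change of normalization from $r$ to $b'$, bring the error in (3) to at most $6\delta\le\eta$.

Finally, $\mu(\lambda)^{b'/b}\le(2\mu'(\lambda))^{r/b}\le2^{r/b}e^{r\Psi(z_T)}$. The sum in (4) is therefore at most

$$2^{r/b}\,|\mathcal Y|^{3\delta r}\,e^{r\eta/2}\le e^{\eta b'}.$$

For the visiting property, restrict the minimum in $\Psi$ to nodes whose paths use only edges that have already occurred. Enlarging this set can only lower $\Psi$. Inequality (17) still holds for edges $(v,y)$ that have occurred, and a new edge multiplies $e^{r\Psi}$ by at most $e^\Gamma$.

Repeat the summation with $e^{r\Psi}$ multiplied by $(b'|\mathcal Y|e^\Gamma)^{-j}$, where $j\le|\mathcal Y|^{b+1}$ counts the distinct edges that have occurred. New edges then add at most $1/b'$ to the growth factor of each step. The bound (18) increases by at most the factor $e\,(b'|\mathcal Y|e^\Gamma)^{|\mathcal Y|^{b+1}}$, which is below $e^{r\eta/4}$ for large $b'$. The rest of the proof is unchanged. ∎

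## Appendix B: Proof of Theorem 2 when zeros are present

Set $\phi_\theta(x,y)=0$ when $V_\theta(y|x)=0$. The *support* of a message is the set $\mathcal A$ of indices $\theta$ for which its product so far is nonzero. Its contribution to the error weight is computed with $g(q)=\max_{\theta\in\mathcal A}q_\theta$. Call $x$ *safe* for $(\mathcal A,y)$ if $V_\theta(y|x)>0$ for all $\theta\in\mathcal A$.

Define $\nu(c,\mathcal A)$, $F(a,\mathcal A)$, $J_{a,\mathcal A}$ and $\gamma_{a,\mathcal A}$ as before, counting only model messages whose support contains $\mathcal A$. Use Lemma 3 with the visiting property. If $Z=0$, choose $\mu$ arbitrarily, and choose conditional laws on null prefixes arbitrarily. Put $\xi=e^{-2B}$.

*Letters.* Consider a free message that starts a stage in cube $a$ with support $\mathcal A$, and write $\gamma=\gamma_{a,\mathcal A}$. It keeps a set $J(u)$ at every node reached, starting with $J_{a,\mathcal A}$ at the root.

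At $u$, compute the weighted input fractions of $J(u)$. Discard the letters whose fraction is below $\xi$, and let $Q(\cdot|u)$ be the normalized law of the others. The message sends one of the retained letters.

When $(u,y)$ first occurs, let $\mathcal A'$ be the message's support just after that step. Let $J(uy)$ consist of the members of $J(u)$ whose letter is retained and safe for $(\mathcal A',y)$. The letter actually sent has both properties, so the total weights satisfy

$$T(uy)\ge\xi e^{-4B^5}T(u)\ge e^{-G}T(u).\tag{19}$$

Every member of $J(\lambda)$ has support containing the message's support at the end of the stage.

*Labels and credits.* As long as the support remains $\mathcal A$, the set $J(u)$ depends only on $(a,\mathcal A,u)$. For these sets define

$$h(u,y)=\ln\sum_{x\text{ safe for }(\mathcal A,y)}Q(x|u)e^{\gamma\cdot\phi(x,y)},$$

with $h=0$ if $J(u)$ is empty or the sum vanishes. Then $|h|\le G$. Use $h/G$ as the label for $(a,\mathcal A)$. There are $2^d|\mathcal C|$ such labels, and $\ln(2D+2)\le B^2$ still holds.

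At each step that starts with support $\mathcal A$, multiply $e^{N\omega}$ by

$$\xi+(1-\xi)\,\mathbf 1\{x\text{ safe for }(\mathcal A,y)\}\,e^{\gamma\cdot\phi(x,y)-h(u,y)}.$$

Once the support changes, freeze the credit until the end of the stage. The factor has mean at most one under $Q$, and its logarithm has absolute value at most $2G$. So (7) holds as before.

*The estimate (9).* If the support does not change during a stage, then along $\lambda$ we have $T(uy)\ge(1-|\mathcal X|\xi)e^{h(u,y)}T(u)$. Inequality (9) follows with an additional loss of at most $4e^{-B}/k$.

If the support changes, (19) gives (8) with $H$ replaced by $-G/k$. Since $|\gamma\cdot\Delta|\le G/k$ and the credit falls by at most $2G/k$, the additional loss in (9) is at most $4G/k$. This happens at most $d\le B$ times.

The total loss over all stages is at most $6/B^2+4e^{-B}+20/B^2\le1/B$. Hence (10) and (11) hold.

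Partners are chosen from $J_{a,\mathcal A}$. By the visiting property, a partner's support always contains the support of the message tied to it. Thus every model message used in the final estimates of Section III-C has support containing that of the corresponding new message, and those estimates apply unchanged. ∎

## Appendix C: Proof of Lemma 4

(a) Partition $\Theta$ according to the zero pattern of the kernel. Within one part, map $\theta$ to the vector of integers $\lfloor-\epsilon^{-1}\ln P\rfloor$ formed from its nonzero entries $P$. By Dickson's lemma [18], any set of vectors of nonnegative integers has finitely many minimal elements, and each of its vectors lies above one of them. Choose one channel for each minimal element.

(b) We quantize as in Feder and Lapidoth [19]. Put $\tau=e^{-\Lambda m}/(2m|\mathcal S|)$. Classify each kernel entry $P$ as small if $P<\tau$, and by $\lfloor m\ln(1/P)\rfloor$ otherwise. Choose one channel from each nonempty class of kernels. Since $\ln(1/\tau)\le(\Lambda+2|\mathcal S|)m$, the number of classes is as stated.

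State paths that use a small entry contribute at most $m|\mathcal S|\tau=e^{-\Lambda m}/2\le V_\theta/2$ to $V_\theta$. Every other path has at most $e$ times its weight under the representative $\theta'$. Hence $V_\theta\le2eV_{\theta'}$. ∎

## Appendix D: Proof of Lemma 7

We use Augustin's subblocks [7], [8] and steer them by Blackwell's approachability argument [20]. A related steering argument for stochastic matrices appears in [11, Lemma 3.2].

Fix $0<r<R$ and put $E^*=E_{sp}(r,V)$, which is finite because $E_0\le\Lambda$. For $s=1/(1+\rho)\in(0,1]$, let $Q$ attain $E_0(\rho,V)$ and put $g(y)=\sum_xQ(x)V(y|x)^s$. Optimality of $Q$ gives, for every $x$,

$$\sum_yV(y|x)^sg(y)^\rho\ge\sum_yg(y)^{1+\rho}.$$

Define distributions $q_s\propto g^{1+\rho}$ and $U_s(\cdot|x)\propto V(\cdot|x)^sq_s^{1-s}$. Substitution shows that $D(U_s\|V)+\rho D(U_s\|q_s)\le E_0(\rho,V)$ for each input. Therefore

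$$s\big[D(U_s\|V)-E^*\big]+(1-s)\big[D(U_s\|q_s)-r\big]\le0.\tag{20}$$

For $s=0$, take $U_0$ and $q_0$ uniform, and (20) again holds. All these probabilities are at least $e^{-\Lambda}/|\mathcal Y|$.

Divide time into $k$ nearly equal stages. Choose a uniform message, and in each stage draw the outputs from $U_s$. Let $\Sigma$ be the running sum of the bounded vectors

$$\big(\ln(U_s/V)-E^*,\ \ln(U_s/q_s)-r\big),$$

and let $\Sigma^+$ be its coordinatewise positive part. At the start of each stage, choose $s$ so that $(s,1-s)$ is proportional to $\Sigma^+$, and round $s$ to a multiple of $1/k$.

If $\Delta$ is the increment over the stage, then $|(\Sigma+\Delta)^+|^2\le|\Sigma^++\Delta|^2$. By (20), the conditional expectation of $\Sigma^+\cdot\Delta$ is at most $O(n^2/k^2)$. Also $|\Delta|^2=O(n^2/k^2)$. At the end, therefore, $\mathbb E|\Sigma^+|^2=O(n^2/k)$.

Fix $0<\delta<R-r$ and take $k$ large. With probability at least $3/4$, both coordinates of $\Sigma$ end at most $\delta n$. On this event $\prod U_s\le e^{n(r+\delta)}\prod q_s$. There are $(k+1)^k$ possible sequences of values of $s$, so the probability of this event together with correct decoding is at most

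$$(k+1)^ke^{n(r+\delta)}/M\to0.$$

For large $n$, the event thus occurs together with an error with probability at least $1/2$. On it we also have $\prod V\ge e^{-n(E^*+\delta)}\prod U_s$. The sum in Lemma 7 is therefore at least $\frac12e^{-n(E^*+\delta)}$.

Let $\delta\to0$ and $r\to R$. The function $E_{sp}(\cdot,V)$ is finite and convex on $(0,\infty)$, hence continuous, and the lemma follows. ∎

## References

[1] D. Blackwell, L. Breiman, and A. Thomasian, "The capacity of a class of channels," *Ann. Math. Statist.*, vol. 30, 1959.

[2] J. Wolfowitz, "Simultaneous channels," *Arch. Rational Mech. Anal.*, vol. 4, 1959.

[3] A. Lapidoth and I. E. Telatar, "The compound channel capacity of a class of finite-state channels," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[4] B. Shrader and H. Permuter, "Feedback capacity of the compound channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009; arXiv:0711.0705.

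[5] H. Permuter, T. Weissman, and A. Goldsmith, "Finite state channels with time-invariant deterministic feedback," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[6] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[7] U. Augustin, *Noisy Channels*, Habilitation thesis, Universität Erlangen-Nürnberg, 1978.

[8] B. Nakiboğlu, "The sphere packing bound for DSPCs with feedback à la Augustin," arXiv:1806.11531.

[9] E. R. Berlekamp, *Block Coding with Noiseless Feedback*, Ph.D. thesis, MIT, 1964.

[10] K. Sh. Zigangirov, "Upper bounds for the error probability for channels with feedback," *Probl. Peredachi Inf.*, vol. 6, 1970.

[11] Y. Zong, "Fixed-length feedback reliability of finite discrete memoryless channels," arXiv:2612.28071, 2026.

[12] A. Tchamkerten and I. E. Telatar, "Variable length coding over an unknown channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

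[13] A. Mahajan and S. Tatikonda, "Opportunistic capacity and error exponent regions for compound channel with feedback," arXiv:0911.2023.

[14] N. N. Krasovskii and A. I. Subbotin, *Game-Theoretical Control Problems*. Springer, 1988.

[15] T. M. Cover, "Enumerative source encoding," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[16] A. J. Wilkie, "Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function," *J. Amer. Math. Soc.*, vol. 9, 1996.

[17] M. G. Crandall and P.-L. Lions, "Two approximations of solutions of Hamilton-Jacobi equations," *Math. Comp.*, vol. 43, 1984.

[18] L. E. Dickson, "Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors," *Amer. J. Math.*, vol. 35, 1913.

[19] M. Feder and A. Lapidoth, "Universal decoding for channels with memory," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

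[20] D. Blackwell, "An analog of the minimax theorem for vector payoffs," *Pacific J. Math.*, vol. 6, 1956.
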